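\documentclass{amsart}
\usepackage{amssymb,tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\CFK}{\mathit{CFK}}
\newcommand{\HFK}{\mathit{HFK}}
\newcommand{\HFh}{\widehat{\mathit{HF}}}
\newcommand{\HFKh}{\widehat{\mathit{HFK}}}
\newcommand{\CFDh}{\widehat{\mathit{CFD}}}
\newcommand{\CFAh}{\widehat{\mathit{CFA}}}
\newcommand{\Fuk}{\mathrm{Fuk}_\circ}
\newcommand{\Wh}{\mathrm{Wh}}
\DeclareMathOperator{\Mor}{Mor}
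\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}

\title{Immersed Curves and Satellites of Slice Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cohen and Guth showed that triangles between immersed curves compute the knot Floer maps of satellite concordances with $(1,1)$-patterns, and gave sufficient conditions for satellites and splices of two slice disks to stay distinct. We extend the triangle formula to all patterns and replace the sufficient conditions by exact ones. The difference of any two slice disks distinguished by $\HFKh$ can be composed to one fixed morphism, whose cone is the curve of the trefoil. It follows that an unknotted pattern $P$ preserves all such distinctions if and only if $\dim\HFKh(P(T_{2,3}))<\dim\HFKh(P(4_1))$, that the satellite disks always have stabilization distance at least $\tau(P(T_{2,3}))$, and that splicing with a knot $J$ preserves all such distinctions if and only if $\tau(J)>0$.
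\end{abstract}

\maketitle

\section{Introduction}

The cobordism maps of Heegaard Floer homology can tell apart smooth 4-manifolds and smooth surfaces. For instance, a slice disk $D\subset B^4$ for a knot $K$ has a class $t_D\in\HFKh(K)$ which depends only on its isotopy class rel boundary \cite{JM,JZ1}. Bordered Floer homology \cite{LOT} lets one follow such classes through cut-and-paste operations. It assigns to the exterior of $K$ a type D structure $N_K$, which Hanselman--Rasmussen--Watson \cite{HRW} interpret as an immersed multicurve $\theta_K$ in the punctured torus. To a concordance $C:K_0\to K_1$, Guth \cite{Gu} assigns a morphism $F_C:N_{K_0}\to N_{K_1}$ which determines the maps of all the satellite concordances $P(C)$.

Cohen and Guth \cite{CG} identified composition of such morphisms with composition in the Fukaya category $\Fuk$ of the punctured torus. When $P$ is a $(1,1)$-pattern, they proved that the map of $P(C)$ on $\CFK^-$ counts triangles between $\theta_{K_0}$, $\theta_{K_1}$ and the $\beta$-curve of a genus one diagram for $P$. Our first result removes the hypothesis on $P$, at the price of decorating the curve of the pattern.

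\begin{theorem}\label{thm:triangles}
Let $P\subset S^1\times D^2$ be any pattern. There is an immersed multicurve with local systems $\beta_P$ in the punctured torus, possibly with arc components, and a bounding cochain $\fb\in U\cdot\CF(\beta_P,\beta_P)[[U]]$ with the following property. If $C:K_0\to K_1$ is a concordance and the cycle $\mathbf f\in\CF(\theta_{K_0},\theta_{K_1})$ represents $F_C$, then the square
\[
\begin{tikzcd}
\CFK^-(P(K_0))\otimes_{\F[U]}\F[[U]]\ar[r,"\simeq"]\ar[d,"F^-_{P(C)}"'] & \CF((\beta_P,\fb),\theta_{K_0})\ar[d,"{m_2^{\fb}(-,\mathbf f)}"]\\
\CFK^-(P(K_1))\otimes_{\F[U]}\F[[U]]\ar[r,"\simeq"] & \CF((\beta_P,\fb),\theta_{K_1})
\end{tikzcd}
\]
commutes up to homotopy. The horizontal equivalences do not depend on $C$. In particular, the map of $P(C)$ on $\HFKh$ is the plain count of triangles between $\beta_P$, $\theta_{K_0}$ and $\theta_{K_1}$ with a corner at $\mathbf f$.
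\end{theorem}

To distinguish surfaces, one needs to know when these compositions are nonzero. Our main theorem answers this for slice disks. Write $O$ for the unknot. The curve $\theta_{4_1}$ is the union of $\theta_O$ and a component shaped like a figure eight. Let $B$ be the type D structure of that component.

\begin{theorem}\label{thm:main}
There is a morphism $j:N_O\to B$, with mapping cone $N_{T_{2,3}}$, which has the following property. Let $D$ and $D'$ be slice disks for a knot $K$ with $t_D\neq t_{D'}$, let $C,C':O\to K$ be the corresponding concordances, and put $f=F_C+F_{C'}$. Then:
\begin{enumerate}
\item $j\simeq r\circ f$ for some morphism $r:N_K\to B$.
\item If $K$ is thin, then also $f\simeq r'\circ j$ for some morphism $r':B\to N_K$.
\item For every pattern $P$,
\[
\rk\bigl(\widehat F_{P(C)}+\widehat F_{P(C')}\bigr)\ \geq\ \tfrac12\Bigl(\dim\HFKh(P(4_1))-\dim\HFKh(P(T_{2,3}))\Bigr),
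\]
with equality if $K$ is thin.
\end{enumerate}
\end{theorem}

Thin knots with such pairs of disks exist. One is $m9_{46}$ with its two ribbon disks \cite[\S1]{CG}, and another is $4_1\#4_1$ with its spun and roll-spun disks \cite[\S5]{JZ1}. So the bound in (3) is attained for every $P$. Informally, these pairs are the hardest ones to tell apart after gluing.

A pattern $P$ is \emph{unknotted} if $P(O)=O$. In that case each slice disk $D$ has a satellite disk $P(D)$, and $P$ is called \emph{$\HFKh$-injective} if $t_D\neq t_{D'}$ always implies $t_{P(D)}\neq t_{P(D')}$. Guth--Hayden--Kang--Park \cite{GHKP} gave a sufficient condition for this in terms of the type A module of $P$, and verified it for the positive Whitehead double, the $(p,1)$-cables, the Mazur pattern and a family of doubling patterns. Cohen and Guth showed that $(1,1)$-patterns of positive slope are $\HFKh$-injective. We characterize the $\HFKh$-injective patterns. We also bound the stabilization distance $\mu$ of the satellite disks, through the invariant $\tau(\cdot\,,\cdot)$ of Juh\'asz and Zemke \cite{JZ2} recalled in Section~\ref{sec:maps}.

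\begin{theorem}\label{thm:patterns}
Let $P$ be any unknotted pattern.
\begin{enumerate}
\item The difference $\dim\HFKh(P(4_1))-\dim\HFKh(P(T_{2,3}))$ is $0$ or $2$, and $P$ is $\HFKh$-injective if and only if it is $2$.
\item If $D$ and $D'$ are slice disks for $K$ with $t_D\neq t_{D'}$, then
\[
\mu(P(D),P(D'))\ \geq\ \tau(P(D),P(D'))\ \geq\ \tau(P(T_{2,3})).
\]
The second inequality is an equality if $K$ is thin.
\end{enumerate}
\end{theorem}

For the $(p,1)$-cable, (2) recovers the bound $\mu\geq p$ of \cite{Gu,GHKP}. For $n$ iterates of the Mazur pattern it gives $\mu\geq n+1$.

Cohen and Guth also spliced a slice disk $D$ with a knot $J$ to obtain a 4-manifold $\cS_{D,J}$, and proved that $\HFh$ distinguishes $\cS_{D,J}$ from $\cS_{D',J}$ if $t_D\neq t_{D'}$ and $\tau(J)>0$. Theorem~\ref{thm:main} gives a new proof, together with the converse.

\begin{theorem}\label{thm:splices}
The following are equivalent for a knot $J$.
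\begin{enumerate}
\item $\tau(J)>0$.
\item $\HFh$ distinguishes $\cS_{D,J}$ from $\cS_{D',J}$ whenever $t_D\neq t_{D'}$.
\item $\HFh$ distinguishes $\cS_{D,J}$ from $\cS_{D',J}$ for some pair of slice disks of a thin knot with $t_D\neq t_{D'}$.
\end{enumerate}
\end{theorem}

\begin{remark}
A curve for an arbitrary pattern was anticipated by Chen and Hanselman \cite{CH}, and undecorated curves for patterns appear in \cite{BHS}. Guth and Kang \cite{GK} recently gave an algebraic procedure for computing satellite concordance maps over $\F[U,V]/(UV)$, up to conjugation, from the bimodule of the pattern. Theorem~\ref{thm:triangles} is a geometric formula over the smaller ring $\F[[U]]$, and we do not prove the $UV=0$ triangle formula expected in \cite[\S4.1]{CG}. Theorems~\ref{thm:main}--\ref{thm:splices} instead evaluate the relevant compositions in closed form, with no knowledge of the bordered invariants of $P$. When $P$ is not $\HFKh$-injective, we show that it fails on every pair of disks for a thin knot with $t_D\neq t_{D'}$, but we do not determine which other pairs survive.
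\end{remark}

\subsection*{Notation}
Coefficients are in the field $\F$ with two elements. We abbreviate the right-handed trefoil $T_{2,3}$ to $T$. Satellites are untwisted, knot exteriors are $0$-framed, and concordances are decorated as in \cite{Gu}. A knot is \emph{thin} if its $\HFKh$ is supported on one diagonal.

\section{Background}

\subsection{Bordered invariants of knot exteriors}

The torus algebra $\cA$ has basis $\iota_0,\iota_1,\rho_1,\rho_2,\rho_3,\rho_{12},\rho_{23},\rho_{123}$, where $\rho_1,\rho_3\in\iota_0\cA\iota_1$ and $\rho_2\in\iota_1\cA\iota_0$, and where
\[
\rho_2\rho_1=\rho_3\rho_2=0 .
\]
We regard a finite rank type D structure $N$ as a left differential module $(\cA\otimes N,\delta)$, and write $\rho y$ for $\rho\otimes y$. The $\cA$-linear maps form a complex $\Mor(N,N')$ with differential $dg=\delta g+g\delta$, and a \emph{morphism} is a cycle in it. Let $\cD$ be the resulting differential category. If $M$ is a bounded $A_\infty$-module, then $M\boxtimes-$ is additive, respects homotopies and mapping cones, and respects composition up to homotopy \cite[Chapter 2]{LOT}.

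Let $(\mathcal C,\partial)$ be a reduced model for the knot Floer complex of $K$ over $\F[U,V]$, and let $H=\mathcal C/(U,V)=\HFKh(K)$. Choose a homogeneous basis of $\mathcal C/V$ consisting of a cycle $\eta_0$ and \emph{horizontal pairs} $(\eta,\eta')$ with $\partial\eta=U^\ell\eta'$. Choose a homogeneous basis of $\mathcal C/U$ consisting of a cycle $\xi_0$ and \emph{vertical pairs} $(\xi,\xi')$ with $\partial\xi=V^\ell\xi'$. The length $\ell\geq1$ depends on the pair. Both bases reduce to bases of $H$.

\begin{theorem}[{\cite[Theorems 11.26 and A.11]{LOT}}]\label{thm:LOT}
The module $\CFDh(S^3\smallsetminus K)$ has a model $N_K$ with $\iota_0N_K=H$, in which each horizontal pair and each vertical pair contributes a chain
\[
\eta\xrightarrow{\rho_3}y_1\xrightarrow{\rho_{23}}\cdots\xrightarrow{\rho_{23}}y_\ell\xrightarrow{\rho_2}\eta',
\qquad
\xi\xrightarrow{\rho_1}z_1\xleftarrow{\rho_{23}}\cdots\xleftarrow{\rho_{23}}z_\ell\xleftarrow{\rho_{123}}\xi' ,
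\]
respectively. There is one further chain, which depends on $\tau(K)$. For $\tau(K)=0$ and $\tau(K)=1$ it is, respectively,
\[
\xi_0\xrightarrow{\rho_{12}}\eta_0,
\qquad
\xi_0\xrightarrow{\rho_1}\bullet\xleftarrow{\rho_{23}}\bullet\xleftarrow{\rho_3}\eta_0 .
\]
\end{theorem}

Here arrows leaving an $\eta$ or a $\xi$ define linear maps on $H$ with respect to the corresponding basis, and $\delta|_H$ is their sum. For the unknot, $N_O$ has a single generator $x$, with $\delta x=\rho_{12}x$.

Write $\partial=U\Phi+V\Psi+(\text{terms of degree at least two})$. Then $\Phi$ and $\Psi$ are endomorphisms of $H$; they are the basepoint actions studied by Sarkar \cite{Sar}. The map $\Phi$ sends $\eta$ to $\eta'$ for each horizontal pair of length one, and kills the rest of the horizontal basis. The map $\Psi$ acts in the same way on the vertical basis. The coefficient of $UV$ in $\partial^2=0$ gives
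\begin{equation}\label{eq:commute}
\Phi\Psi=\Psi\Phi .
\end{equation}

\subsection{Concordance maps}\label{sec:maps}

For a pattern $P$, let $M_P=\mathit{CFA}^-(\mathcal H_P)$, where $\mathcal H_P$ is an admissible doubly pointed bordered diagram for $P$. This is a bounded $A_\infty$-module, free of finite rank over $\F[U]$. The pairing theorem gives $M_P\boxtimes N_K\simeq\CFK^-(P(K))$, where $\CFK^-$ is the complex with $V=0$.

\begin{theorem}[{\cite[Theorem 2]{Gu}, \cite[\S5.2]{CG}}]\label{thm:pairing}
A concordance $C:K_0\to K_1$ induces a morphism $F_C:N_{K_0}\to N_{K_1}$ with the following properties, under the equivalences of the pairing theorem.
\begin{enumerate}
\item For every pattern $P$, we have $\bI_{M_P}\boxtimes F_C\simeq F^-_{P(C)}$.
\item For every bordered 3-manifold $Y$ with torus boundary, $\bI_{\CFAh(Y)}\boxtimes F_C$ is homotopic to the map of the cobordism obtained by gluing $Y\times I$ to the exterior of $C$.
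\end{enumerate}
\end{theorem}

The equivalences depend only on the diagrams chosen for the ends, so we may use the theorem to compare two concordances. Setting $U=0$ in (1) gives the map $\widehat F_{P(C)}$ on $\HFKh$.

Removing a small ball from a slice disk $D$ for $K$ gives a concordance $C:O\to K$. The images of the generator are classes $t_D\in\HFKh(K)$ and $t^-_D\in\HFK^-(K)$. For the core of the solid torus, the hat module has a single generator, in idempotent $\iota_0$, and no nontrivial operations. Hence
\begin{equation}\label{eq:tD}
F_C(x)=t_D+(\text{terms containing some }\rho_I).
\end{equation}
If $P$ is unknotted, $P(D)$ is obtained by capping off $P(C)$. For two slice disks of $K$, put
\[
\tau(D,D')=\min\{n\geq0: U^n(t^-_D+t^-_{D'})=0\}.
\]
Juh\'asz and Zemke \cite[Theorem 1.1]{JZ2} prove that $\tau(D,D')\leq\mu(D,D')$. The distance $\mu(D,D')$ is at most the number of tubes that must be attached to $D$ and $D'$ to make them isotopic rel boundary.

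We need Alexander gradings once. Suppose the generators of some type D structures carry gradings $A\in\frac12\mathbb Z$. Call a structure or a morphism \emph{$A$-graded} if its arrows labelled $\rho_1,\rho_2,\rho_3$ change $A$ by $-\frac12,\frac12,\frac12$, with the changes adding under products. The Alexander grading of $H$ extends to $N_K$ in this way. If $P$ has winding number $w$, the generators of $M_P$ can be graded so that
\begin{equation}\label{eq:alex}
A(U^nm\otimes y)=A(m)+wA(y)-n
\end{equation}
makes $M_P\boxtimes-$ a functor from $A$-graded type D structures to graded complexes \cite[\S11.4]{LOT}. With a single normalization of $A(m)$, this is the absolute Alexander grading on $\CFK^-(P(K))$ for every $K$ \cite[\S2]{Lev}.

\subsection{The Fukaya category of the punctured torus}

As in \cite[\S2.2]{CG}, let $\Fuk$ be the partially wrapped Fukaya category of the punctured torus with one stop. Its objects are immersed multicurves with local systems, with arcs allowed. We list the inputs of its operations $m_k$ in the order in which they are composed.

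\begin{theorem}\label{thm:equivalence}
The Yoneda functor is an $A_\infty$ quasi-equivalence $\Fuk\to\cD$, and it takes $\theta_K$ to $N_K$.
\end{theorem}

Full faithfulness is due to Auroux \cite{Aur}, and we use it in the form given in \cite[\S\S2.2, 3.1]{CG}. Essential surjectivity is the classification of type D structures by curves. It is proved in \cite{HRW} for extendable structures and in \cite[Theorems 5.14 and 5.27]{KWZ} without that hypothesis; see also \cite{HKK,BHS}. Theorem~\ref{thm:equivalence} is used only in Section~\ref{sec:triangles}.

A \emph{bounding cochain} on $\beta$ is an element $\fb\in U\cdot\CF(\beta,\beta)[[U]]$ satisfying $\sum_{k\geq1}m_k(\fb,\dots,\fb)=0$. The complex $\CF((\beta,\fb),\theta)$ is $\CF(\beta,\theta)[[U]]$ with differential $m_1^{\fb}$, where
\[
m_1^{\fb}(y)=\sum_{k\geq0}m_{k+1}(\fb,\dots,\fb,y),\qquad
m_2^{\fb}(y,\mathbf f)=\sum_{k\geq0}m_{k+2}(\fb,\dots,\fb,y,\mathbf f).
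\]

\section{Immersed Curves for Arbitrary Patterns}\label{sec:triangles}

We view $M_P$ as a deformation of its reduction modulo $U$ and carry the deformation to the Fukaya category. The transfer formulas are the standard ones for Maurer--Cartan elements \cite{FOOO}.

\begin{proof}[Proof of Theorem~\ref{thm:triangles}]
Replace $N_{K_0}$ and $N_{K_1}$ by bounded models $N_0$ and $N_1$. The finite-dimensional algebra $\cA$ has monomial relations, and its longest chain of relations is $\rho_3,\rho_2,\rho_1$. It therefore has a finite projective bimodule resolution $\cA\boxtimes\mathcal K\boxtimes\cA$, with $\mathcal K$ a finite rank type DD structure. Then $M_P\simeq M_P\boxtimes\mathcal K\boxtimes\cA$. Let $L$ be the dual of $M_P\boxtimes\mathcal K$, a finite rank left type D structure over $\cA[U]$. We obtain equivalences
\[
M_P\boxtimes N_i\simeq\Mor(L,N_i[U]),
\]
under which $\bI\boxtimes F_C$ corresponds to postcomposition with $F_C$; see \cite[\S4.2]{CG}.

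Let $\widehat L=L/U$, an object of $\cD$. The differential of $L$ is $\delta_{\widehat L}+\fm$, where $\fm\in U\cdot\Mor(\widehat L,\widehat L)[U]$ satisfies $d\fm+\fm\circ\fm=0$. The complex $\Mor(L,N_i[U])$ is $\Mor(\widehat L,N_i)[U]$ with differential $d_\fm y=dy+y\circ\fm$. From now on we complete with respect to $U$.

By Theorem~\ref{thm:equivalence} and \cite[Theorem 2.9]{Sei}, the Yoneda functor has a quasi-inverse $A_\infty$-functor $\cZ:\cD\to\Fuk$, with components $\cZ^k$. We may choose it so that $\cZ(N_i)=\theta_{K_i}$, and take $\mathbf f=\cZ^1(F_C)$. Put $\beta_P=\cZ(\widehat L)$ and
\begin{gather*}
\fb=\sum_{k\geq1}\cZ^k(\fm,\dots,\fm),\qquad
\Theta_i(y)=\sum_{k\geq0}\cZ^{k+1}(\fm,\dots,\fm,y),\\
\Xi(y)=\sum_{k\geq0}\cZ^{k+2}(\fm,\dots,\fm,y,F_C).
\end{gather*}
Here $y\in\Mor(\widehat L,N_i)[[U]]$, with $i=0$ in the last formula. The sums converge because $U$ divides $\fm$.

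Sum the $A_\infty$-functor equations for $\cZ$ over all input strings of the form $(\fm,\dots,\fm)$, then $(\fm,\dots,\fm,y)$, and then $(\fm,\dots,\fm,y,F_C)$. The terms containing $d\fm+\fm\circ\fm$ or $dF_C$ vanish. What remains is
\begin{gather*}
\sum_{k\geq1}m_k(\fb,\dots,\fb)=0,\qquad m_1^{\fb}\Theta_i=\Theta_id_\fm,\\
m_2^{\fb}(\Theta_0y,\mathbf f)+\Theta_1(F_C\circ y)=m_1^{\fb}\,\Xi y+\Xi d_\fm y .
\end{gather*}
So $\fb$ is a bounding cochain, $\Theta_i$ is a chain map, and $\Xi$ is a homotopy for the required square. Modulo $U$, the map $\Theta_i$ is the quasi-isomorphism $\cZ^1$. Its source and target are free of finite rank over the local ring $\F[[U]]$, so it is a homotopy equivalence. Theorem~\ref{thm:pairing}(1) identifies $\bI\boxtimes F_C$ with $F^-_{P(C)}$. Setting $U=0$ kills $\fb$ and gives the last statement.
\end{proof}

\section{Composition and the Figure-Eight Curve}

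\subsection{The figure-eight curve and the trefoil}

The type D structure $B$ has generators $a,b,c,e$ in idempotent $\iota_0$ and $\lambda,\lambda',\kappa,\kappa'$ in idempotent $\iota_1$, with
\begin{equation}\label{eq:B}
\begin{aligned}
\delta a&=\rho_3\lambda+\rho_1\kappa, & \delta b&=\rho_1\kappa', & \delta\lambda&=\rho_2b, & \delta\kappa&=0,\\
\delta c&=\rho_3\lambda'+\rho_{123}\kappa, & \delta e&=\rho_{123}\kappa', & \delta\lambda'&=\rho_2e, & \delta\kappa'&=0.
\end{aligned}
\end{equation}
It is what Theorem~\ref{thm:LOT} assigns to the square
\[
\partial a=Ub+Vc,\qquad \partial b=Ve,\qquad \partial c=Ue .
\]
The complex of a thin knot with $\tau=0$ is the sum of one generator and some such squares \cite{Pet}. Thus
\begin{equation}\label{eq:thin}
N_{4_1}\simeq N_O\oplus B,\qquad\text{and}\qquad N_K\simeq N_O\oplus B^{\oplus n}\quad\text{if $K$ is thin and slice.}
\end{equation}

Define $j:N_O\to B$ by
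\[
j(x)=e+\rho_1\lambda'+\rho_3\kappa' .
\]
Both $\delta j(x)$ and $\rho_{12}j(x)$ equal $\rho_{12}e+\rho_{123}\kappa'$, so $j$ is a morphism.

\begin{lemma}\label{lem:cone}
There is an $A$-graded morphism $p:N_T\to N_O$ such that $B$ is isomorphic to the cone of $p$, with $j$ corresponding to the inclusion of $N_O$. In particular, the cone of $j$ is homotopy equivalent to $N_T$.
\end{lemma}

\begin{proof}
Replace the generator $e$ of $B$ by $e'=j(x)$. Then $\delta e'=\rho_{12}e'$. The only other formula in \eqref{eq:B} that changes is the one for $\lambda'$, which becomes $\delta\lambda'=\rho_2e'+\rho_{23}\kappa'$. The quotient of $B$ by $e'$ therefore consists of the chains
\[
a\xrightarrow{\rho_3}\lambda\xrightarrow{\rho_2}b,\qquad
a\xrightarrow{\rho_1}\kappa\xleftarrow{\rho_{123}}c,\qquad
b\xrightarrow{\rho_1}\kappa'\xleftarrow{\rho_{23}}\lambda'\xleftarrow{\rho_3}c .
\]
The right-handed trefoil has complex $\partial a=Ub+Vc$, with $\xi_0=b$, $\eta_0=c$ and $\tau=1$. By Theorem~\ref{thm:LOT}, the quotient is $N_T$. So $B$ is the cone of the morphism $p$ with $p(\lambda')=\rho_2x$ which vanishes on the other generators. In $N_T$ we have $A(c)=-1$, and hence $A(\lambda')=-\frac12$. Since $A(x)=0$, the morphism $p$ is $A$-graded.
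\end{proof}

Let $s:B\to B$ and $q:B\to N_O$ be given by $s(e)=\rho_1\kappa$ and $q(e)=\rho_{12}x$, and by zero on the other generators. The only arrow into $e$ is labelled $\rho_2$, and $\rho_2\rho_1=0$. It follows that $s$ and $q$ are morphisms. Note that $s^2=0$.

\begin{lemma}\label{lem:homs}
Every morphism $g:N_O\to B$ is homotopic to $(\alpha+\alpha's)\circ j$ for some $\alpha,\alpha'\in\F$, and $\alpha$ is the coefficient of $e$ in $g(x)$.
\end{lemma}

\begin{proof}
Evaluation at $x$ identifies $\Mor(N_O,B)$ with the $20$-dimensional space $\iota_0\cA\otimes B$, with differential $dy=\delta y+\rho_{12}y$. We have
\[
d(\rho_1\lambda)=\rho_{12}b,\qquad d(\rho_1\lambda')=\rho_{12}e,\qquad d(\rho_3y)=\rho_{123}y\quad(y=\lambda,\lambda',\kappa,\kappa').
\]
These six pairs span an acyclic subcomplex. The quotient has basis $a$, $b$, $c$, $e$, $\rho_{12}a$, $\rho_{12}c$, $\rho_1\kappa$, $\rho_1\kappa'$, and its only nonzero differentials are
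\[
da=\rho_1\kappa+\rho_{12}a,\qquad db=\rho_1\kappa',\qquad dc=\rho_{12}c .
\]
Its homology has basis $e$ and $\rho_1\kappa$, which are the images of $j$ and $s\circ j$. Finally, the coefficient of $e$ vanishes on boundaries and on $s\circ j$, and it is $1$ on $j$.
\end{proof}

\subsection{A lifting lemma}

The square above is the Koszul resolution of $\F$ over $\F[U,V]$, so every linear functional on $\HFKh(K)$ extends to a chain map from $\mathcal C$ to the square. We need the bordered form of this fact. Lifts of chain maps to type D morphisms are studied in general in \cite{GK}. In our case the lift can be written down.

\begin{lemma}\label{lem:lift}
Suppose that $\tau(K)=0$, and let $\phi:H\to\F$ be linear. There is a morphism $r:N_K\to B$ such that the coefficient of $e$ in $r(v)$ is $\phi(v)$ for all $v\in H$.
\end{lemma}

\begin{proof}
Define four linear maps $H\to B$ by
\begin{gather*}
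g(v)=\phi(v)e+\phi(\Psi v)b+\phi(\Phi v)c+\phi(\Phi\Psi v)a,\qquad l(v)=\phi(v)c+\phi(\Psi v)a,\\
h(v)=\phi(v)\lambda'+\phi(\Psi v)\lambda,\qquad k(v)=\phi(v)\kappa'+\phi(\Phi v)\kappa .
\end{gather*}
From \eqref{eq:B} and \eqref{eq:commute} we get
\begin{gather}
\delta g(v)=\rho_3h(\Phi v)+\rho_1k(\Psi v)+\rho_{123}k(v),\label{eq:g}\\
\delta h(v)=\rho_2g(v)\quad\text{if }\Phi v=0,\label{eq:h}\\
\rho_2\,\delta l(v)=\rho_{23}h(v),\qquad\delta k(v)=0.\label{eq:l}
\end{gather}

Define $r_0\in\Mor(N_K,B)$ as follows. On $H$, let $r_0=g$. On the chain of a horizontal pair $(\eta,\eta')$ of length $\ell$, let
\[
r_0(y_\ell)=h(\eta'),\qquad r_0(y_{\ell-1})=\rho_2l(\eta')\ \text{ if }\ell\geq2,\qquad r_0(y_i)=0\ \text{ for }i\leq\ell-2 .
\]
On the chain of a vertical pair $(\xi,\xi')$ of length $\ell$, let
\[
r_0(z_i)=[i=\ell]\,k(\xi')+[i=1]\,\rho_{23}k(\xi),
\]
where a bracket is $1$ if the condition holds and $0$ otherwise.

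We first check that $dr_0$ vanishes on $\iota_1N_K$. It vanishes on $y_\ell$ by \eqref{eq:h}, since $\Phi\eta'=0$. It vanishes on $y_{\ell-1}$ by \eqref{eq:l}, and on the other $y_i$ because $\rho_{23}\rho_2=0$. It vanishes on each $z_i$ because $\delta k=0$ and $\rho_{23}\rho_{23}=0$.

Next let $v\in H$. We apply $r_0$ to the three parts of $\delta v$. Write $\xi_0^*$ and $\eta_0^*$ for the coordinate functions of $\xi_0$ and $\eta_0$ in the vertical and horizontal bases.
\begin{itemize}
\item For a horizontal pair, $\rho_3r_0(y_1)$ is $\rho_3h(\eta')$ if $\ell=1$. It is zero otherwise, since $\rho_3\rho_2=0$. So the horizontal chains contribute $\rho_3h(\Phi v)$.
\item For a vertical pair, $\rho_1r_0(z_1)=\rho_1k(\Psi\xi)+\rho_{123}k(\xi)$ and $\rho_{123}r_0(z_\ell)=\rho_{123}k(\xi')$. Since $\Psi\xi'=\Psi\xi_0=0$, the vertical chains contribute
\[
\rho_1k(\Psi v)+\rho_{123}k(v)+\xi_0^*(v)\rho_{123}k(\xi_0).
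\]
\item The arrow $\xi_0\to\eta_0$ contributes $\xi_0^*(v)\rho_{12}g(\eta_0)$.
\end{itemize}
Adding these to \eqref{eq:g} gives
\begin{equation}\label{eq:error}
dr_0(v)=\xi_0^*(v)\bigl(\rho_{12}g(\eta_0)+\rho_{123}k(\xi_0)\bigr).
\end{equation}

To cancel this term, let $r_1$ vanish on $\iota_1N_K$ and put
\[
r_1(v)=\xi_0^*(v)\rho_1h(\eta_0)+\eta_0^*(v)\rho_3k(\xi_0)\qquad(v\in H).
\]
Since $\Phi\eta_0=0$, equation \eqref{eq:h} gives $\delta r_1(v)=\xi_0^*(v)\rho_{12}g(\eta_0)$. Also
\[
r_1(\delta v)=\xi_0^*(v)\rho_{12}r_1(\eta_0)=\xi_0^*(v)\rho_{123}k(\xi_0).
\]
So $dr_1(v)$ equals \eqref{eq:error}. On $\iota_1N_K$, the only possibly nonzero values of $dr_1$ are $dr_1(y_\ell)=\rho_2r_1(\eta')$. These vanish because $\rho_2\rho_1=0$ and $\eta_0^*(\eta')=0$. Hence $r=r_0+r_1$ is a morphism, and the coefficient of $e$ in $r(v)$ is $\phi(v)$.
\end{proof}

\subsection{Composition for slice disks}

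\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(1)} and \textup{(2)}]
The cone of $j$ was found in Lemma~\ref{lem:cone}. Since $K$ is slice, $\tau(K)=0$. Choose $\phi$ with $\phi(t_D+t_{D'})=1$, and let $r$ be given by Lemma~\ref{lem:lift}. By \eqref{eq:tD}, the coefficient of $e$ in $r(f(x))$ is $1$. Lemma~\ref{lem:homs} gives $r\circ f\simeq(1+\alpha's)\circ j$. As $(1+\alpha's)^2=1$, the morphism $(1+\alpha's)\circ r$ satisfies (1).

Now let $K$ be thin. By \eqref{eq:thin}, $f$ has components $f_0:N_O\to N_O$ and $f_1,\dots,f_n:N_O\to B$. Each of $f_1,\dots,f_n$ factors through $j$ up to homotopy, by Lemma~\ref{lem:homs}. We have $f_0(x)=\alpha x+\alpha'\rho_{12}x$ for some $\alpha,\alpha'\in\F$.

Suppose that $\alpha=1$. Then $f_0$ is an isomorphism, so $\bI\boxtimes f$ is injective on homology for every module. Take $P$ to be an unknot contained in a ball. Then $\widehat F_{P(C)}$ and $\widehat F_{P(C')}$ are maps $\F\to\F$, and both are nonzero because they are concordance maps \cite{JM}. Their sum is zero, a contradiction. So $\alpha=0$, and $f_0=\alpha'q\circ j$. This proves (2).
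\end{proof}

The rest of Theorem~\ref{thm:main}, and all of our applications, come from the following proposition.

\begin{proposition}\label{prop:kernel}
Let $M$ be a bounded $A_\infty$-module over $\cA$, and put $G(N)=H_*(M\boxtimes N)$. Let $f$ be as in Theorem~\ref{thm:main}. Then
\[
\ker G(f)\subset\ker G(j)=\im\bigl(G(p):G(N_T)\to G(N_O)\bigr),
\]
with equality if $K$ is thin. If $M$ is finite-dimensional, then
\begin{equation}\label{eq:rank}
\rk G(f)\geq\rk G(j)=\tfrac12\bigl(\dim G(N_{4_1})-\dim G(N_T)\bigr),
\end{equation}
with equality if $K$ is thin.
\end{proposition}

\begin{proof}
The inclusion holds because $G(j)=G(r)G(f)$. For thin $K$, the reverse inclusion holds because $G(f)=G(r')G(j)$. Lemma~\ref{lem:cone} gives an exact sequence
\begin{equation}\label{eq:les}
\cdots\to G(N_T)\xrightarrow{G(p)}G(N_O)\xrightarrow{G(j)}G(B)\to G(N_T)\to\cdots,
\end{equation}
which identifies $\ker G(j)$. In the finite-dimensional case it also gives
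\[
\dim G(N_T)=\dim G(N_O)+\dim G(B)-2\rk G(j).
\]
By \eqref{eq:thin}, $\dim G(N_O)+\dim G(B)=\dim G(N_{4_1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(3)}]
Apply \eqref{eq:rank} to $M=M_P/U$ and use Theorem~\ref{thm:pairing}(1).
\end{proof}

\section{Computations and Applications}

\subsection{Satellites of slice disks}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
For (1), take $M=M_P/U$. Then $G(N_O)=\F$, so $\rk G(j)$ is $0$ or $1$, and the difference of dimensions is $0$ or $2$ by \eqref{eq:rank}. The map $G(f)$ sends the generator to $t_{P(D)}+t_{P(D')}$. If the difference is $2$, this class is nonzero whenever $t_D\neq t_{D'}$. If the difference is $0$, the class vanishes for every such pair bounding a thin knot, and these pairs exist.

For (2), take $M=M_P$. Now $G(N_O)=\F[U]$, with generator in Alexander grading $0$, and $G(f)(1)=t^-_{P(D)}+t^-_{P(D')}$. The module $\HFK^-$ of any knot in $S^3$ has rank one over $\F[U]$. Applying this to $P(4_1)$ and $P(O)$, we see from \eqref{eq:thin} that $G(B)$ is torsion. By \eqref{eq:les}, the map
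\[
G(p):\HFK^-(P(T))\to\F[U]
\]
is therefore nonzero. It kills torsion, and it preserves the Alexander grading by Lemma~\ref{lem:cone} and \eqref{eq:alex}.

Put $n=\tau(P(T))$. Modulo torsion, $\HFK^-(P(T))$ is generated by a class of Alexander grading $-n$; see \cite[\S2.1]{Lev}. This class must map to $U^n$, so $\im G(p)=U^n\F[U]$. By Proposition~\ref{prop:kernel}, the annihilator of $t^-_{P(D)}+t^-_{P(D')}$ is contained in $U^n\F[U]$, with equality if $K$ is thin. This is the second inequality, together with its case of equality. The first inequality is the theorem of Juh\'asz and Zemke.
\end{proof}

\begin{example}
The following values come from the satellite formulas of \cite{He,Hom,HW}. Here $\Wh^\pm$ are the Whitehead doubles and $P_{p,q}$ is the $(p,q)$-cable.
\[
\begin{array}{c|ccccc}
P&\text{core}&\Wh^+&\Wh^-&P_{2,1}&P_{2,-1}\\\hline
\dim\HFKh(P(T))&3&15&17&7&9\\
\dim\HFKh(P(4_1))&5&17&17&9&9\\
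\tau(P(T))&1&1&0&2&1
\end{array}
\]
So $\Wh^+$ and $P_{2,1}$ are $\HFKh$-injective, in agreement with \cite{GHKP}, while $\Wh^-$ and $P_{2,-1}$ are not. Let $D$ and $D'$ be the two ribbon disks of $m9_{46}$. Their negative Whitehead doubles have the same class even in $\HFK^-$. Their $(2,-1)$-cables have the same class in $\HFKh$ but different classes in $\HFK^-$.

Passing to the mirror pattern does not always repair a failure of injectivity. By Hedden's formula for $\tau$ \cite{He}, both $\Wh^+\circ\Wh^-$ and its mirror $\Wh^-\circ\Wh^+$ have $\tau(P(T))=0$. So neither is $\HFKh$-injective.
\end{example}

\begin{example}
Let $P$ be an unknotted pattern of winding number zero. Then $P(D)$ and $P(D')$ are topologically isotopic rel boundary, by \cite[Proposition 2.1]{GHKP} and \cite{CP}. If $t_D\neq t_{D'}$ and $n=\tau(P(T))>0$, they form an exotic pair which remains exotic after $n-1$ stabilizations.

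For the Mazur pattern $Q$, Levine \cite{Lev} showed that $\tau(Q(K))=\tau(K)+1$ whenever $\tau(K)>0$. So for any $D$ and $D'$ with $t_D\neq t_{D'}$, the disks $Q^n(D)$ and $Q^n(D')$ have stabilization distance at least $n+1$. The same bound holds for the exotic pair $Q^n(\Wh^+(D))$ and $Q^n(\Wh^+(D'))$.
\end{example}

\subsection{Splices and surgeries}

Let $\cS(J,K)$ be the splice of $J$ and $K$, obtained by gluing their exteriors so as to exchange meridians and longitudes. Let $D$ be a slice disk for $K$, with concordance $C:O\to K$. Gluing $(S^3\smallsetminus\nu J)\times I$ to the exterior of $C$ in the same way gives a cobordism from $\cS(J,O)=S^3$ to $\cS(J,K)$. Capping off $S^3$ gives the manifold $\cS_{D,J}$ of \cite[\S5.2]{CG}. We say that $\HFh$ \emph{distinguishes} $\cS_{D,J}$ from $\cS_{D',J}$ if their classes in $\HFh(\cS(J,K))$ differ.

\begin{proof}[Proof of Theorem~\ref{thm:splices}]
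Apply Proposition~\ref{prop:kernel} and Theorem~\ref{thm:pairing}(2) to the type A module of the exterior of $J$, with the splice parametrization. Here $G(N_O)=\HFh(S^3)=\F$. As in the proof of Theorem~\ref{thm:patterns}(1), each of the statements (2) and (3) is equivalent to
\begin{equation}\label{eq:splice}
\dim\HFh(\cS(J,4_1))>\dim\HFh(\cS(J,T)).
\end{equation}

Let $W=\Wh^+(J)$. Its exterior is obtained by splicing the exterior of $J$ to one boundary component of the exterior of the Whitehead link. That link has unknotted, interchangeable components with linking number zero. Surgery on one component with coefficient $+1$ turns the other into $T$, and surgery with coefficient $-1$ turns it into $4_1$. Hence
\[
\cS(J,T)=S^3_{+1}(W),\qquad\cS(J,4_1)=S^3_{-1}(W).
\]

Hedden \cite{He} proved that $\tau(W)=1$ if $\tau(J)>0$, and that $\tau(W)=0$ otherwise. The knot $W$ has genus at most one. By a theorem of Sato \cite{Sa}, it is $\nu^+$-equivalent to $T$ in the first case and to $O$ in the second. The invariant $\nu$ depends only on the $\nu^+$-equivalence class, so the pair $(\nu(W),\nu(-W))$ is $(1,0)$ or $(0,0)$, respectively.

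By \cite[Proposition 9.6]{OS}, any knot $W$ with $\nu(W)\geq\nu(-W)$ satisfies
\begin{equation}\label{eq:surgery}
\dim\HFh(S^3_{p/q}(W))=|p-q\hat\nu|+qc_W,\qquad\hat\nu=\max(2\nu(W)-1,0),
\end{equation}
for coprime $p\neq0$ and $q>0$, where $c_W$ does not depend on $p/q$. So the two sides of \eqref{eq:splice} differ by $2$ if $\tau(J)>0$, and are equal otherwise.
\end{proof}

\begin{example}
Gluing in a solid torus instead gives cobordisms from $S^3_{p/q}(O)$ to $S^3_{p/q}(K)$, obtained by surgery on $C$ and $C'$. In \eqref{eq:surgery}, the pair $(\hat\nu,c_W)$ is $(0,2)$ for $4_1$ and $(1,1)$ for $T$. If $t_D\neq t_{D'}$, then by \eqref{eq:rank} the sum of the two cobordism maps on $\HFh$ has rank at least
\[
\tfrac12\bigl(|p|+q-|p-q|\bigr)=
\begin{cases}\min(p,q),&p/q>0,\\0,&p/q<0,\end{cases}
\]
and this is the exact rank if $K$ is thin. The slopes $1/n$ with $n>0$ for the disks of $m9_{46}$ are the motivating example of \cite{CG}.
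\end{example}

\end{document}
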